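\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\fL}{\mathfrak L}\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\Tau}{\mathsf T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\tt Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}

\begin{center}{\Large\bf Compact 5-dimensional hexagons with a large group}\end{center}
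\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The critical dimension of a class of compact geometries is the largest dimension of the automorphism group of a non-classical member. It is known for compact projective planes. We determine it for compact generalized hexagons of dimension $5$. A group of dimension at least $8$ forces such a hexagon to be the real split Cayley hexagon or its dual, and there are non-classical hexagons with a $7$-dimensional group. Neither transitivity nor differentiability is assumed.
\end{abstract}

\sect{1. Introduction}

For compact projective planes of dimension $2,4,8,16$ the critical dimensions are $4,8,18,40$, see \cite{cp}. Salzmann's survey \cite{sz} shows the method at work. Stabilizers of small configurations are bounded ({\it stiffness\/}), and the dimension formula turns these bounds into large orbits. Representations of semi-simple subgroups on the Lie algebra reveal the group, and large groups of elations determine the plane. The extremal examples keep a vector group of elations and distort whatever it leaves free.

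Here the question of the critical dimension is carried over to generalized hexagons, along with a stiffness lemma (2.5) and the dimension formula (2.4). A compact connected generalized $n$-gon of finite dimension has $n\in\{3,4,6\}$, see \cite{kn}, \cite{kr}. The classification theorems for hexagons that we know from the literature presuppose transitivity: the hexagon is classical if its group is transitive on flags (Grundh\"ofer, Knarr and Kramer \cite{gkk}) or on points (Kramer \cite{kr}). The critical dimension has remained undetermined; the introduction of \cite{kr} records that not even a non-classical example was available. We settle the case in which point rows and pencils are circles.

\head{Theorem.} {\it Let $\cH$ be a compact generalized hexagon of dimension $5$, and let $\Sigma$ be its group of continuous automorphisms.

{\rm(A)} If $\dim\Sigma\ge8$, then $\cH$ is the real split Cayley hexagon or its dual.

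{\rm(B)} There are non-classical hexagons $\cH$ with $\dim\Sigma=7$.}
\medskip

Part (A) is proved in Sections 3 and 4, part (B) in Sections 5 and 6. Hexagons of higher dimension are not treated, and those with a $7$-dimensional group are not classified.

Several ideas come from elsewhere. Stabilizers are bounded infinitesimally, through the filtrations of Weisfeiler \cite{we} and Tanaka \cite{ta}. The jump from $14$ to $7$ has a local, smooth precedent in Cartan's work on $(2,3,5)$-distributions \cite{ca}, cf.\ \cite{kt}. Lemma 4.4 is in the spirit of L\"owen's local fundamental theorem \cite{lw}, and the palindromic product in 4.2 is a device from numerical integration \cite{yo}. For constant density, the model of Section 5 rests on the description of Cartan's nilpotent group by area and centre of mass, see \cite{sa}; closed horizontal polygons in the classical case are studied in \cite{bh}. The examples in 6.3 imitate the Moulton planes.

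\sect{2. Background}

\noindent{\bf Notation.} A {\it generalized hexagon\/} is a bipartite graph of diameter $6$ and girth $12$ with all valencies ${\ge}\,3$, see \cite{vm}. Its vertices are {\it points\/} and {\it lines\/}, its edges are {\it flags\/}; they form the sets $P$, $\fL$, $F$. Let $D_j(x)$ be the set of vertices at distance $j$ from $x$. Then $D_1(x)$ is the {\it panel\/} of $x$, and $D_6(x)$ consists of the vertices {\it opposite\/} $x$.

A {\it $j$-chain\/} is a walk $(x_0,\dots,x_j)$. It is {\it proper\/} if always $x_{i-1}\ne x_{i+1}$. In any graph of girth ${\ge}\,12$, a proper chain of length $j\le5$ is the only $j$-chain between its ends. The flags of a proper $(j{+}1)$-chain form a {\it gallery\/} of length $j$. For opposite $x,y$, the relation ``distance $4$'' is a bijection $D_1(x)\to D_1(y)$, called a {\it perspectivity\/}. Products of perspectivities are {\it projectivities\/}.

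\head{2.1 Topology.} A hexagon is {\it compact\/} if $P$ and $\fL$ are compact Hausdorff spaces and $F$ is closed in $P\times\fL$. We call it {\it flat\/} if in addition all panels are circles. The flat hexagons are the compact hexagons of dimension $5$, see \cite{kr}. From now on $\cH$ is flat.

The pairs joined by a $j$-chain form a closed set. Hence a proper chain of length ${\le}\,5$ depends continuously on its ends, and perspectivities are homeomorphisms which depend continuously on $(x,y)$. It follows that both projections of $F$ are circle bundles, that chains form iterated circle bundles over each of their vertices, and that $D_j(x)$ is a $j$-manifold for $j\le5$. The spaces $P,\fL,F$ are manifolds of dimension $5,5,6$.

A gallery of length $6$ with given first flag and given type of the first step is determined by its last flag. By domain invariance, an open set of such galleries ends in an open set of flags.

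\head{2.2 Generic chains.} If $0<d(x,z)<6$, exactly one neighbour of $x$ is closer to $z$. A proper chain is {\it generic\/} for $z$ if it avoids this neighbour at each step. Along such a chain the distance from $z$ increases to $6$ and then alternates between $5$ and $6$. Among the chains starting at a given vertex, those which are generic for finitely many given vertices are dense. In particular, $D_6(z)$ is open and dense among the vertices of its type.

\head{2.3 Groups.} $\Sigma$ is locally compact \cite{bs}. By the approximation theorem and Iwasawa's local splitting theorem (\cite{mz}, \cite{iw}), if $\dim\Sigma\ge8$, then some simply connected Lie group of dimension ${\ge}\,8$ maps continuously into $\Sigma$ with discrete kernel. Below, $\Delta$ is a simply connected Lie group acting on $\cH$ with discrete kernel. Its Lie algebra is $\fd$, and $\fd_x$ is the Lie algebra of the stabilizer of $x$.

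\head{2.4 Dimension formula.} We have $\dim\fd=\dim\fd_x+\dim\Delta x$. An orbit in an $m$-manifold is open if, and only if, it has dimension $m$. If $x_n\to x$, then each limit of the subspaces $\fd_{x_n}$ lies in $\fd_x$. Thus $\dim\fd_x$ is upper semi-continuous, and $\fd_x$ varies continuously where its dimension is constant.

\head{2.5 Stiffness.} {\it A continuous automorphism which fixes each flag of a non-empty open set is trivial.}

\pf The open set contains two opposite flags. So the fixed vertices form a closed weak subhexagon $\cF$, in which two adjacent vertices have infinite valency. Hence all its valencies are infinite (\cite{vm} Chap.\ 1). The projectivities of $\cF$ are doubly transitive on each panel $S$ of $\cF$ (\cite{vm} 1.5), and they extend to homeomorphisms of the circle containing $S$. If $S$ had a gap, any two elements of $S$ would bound a gap, which is absurd. Therefore $\cF=\cH$. \qed

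\head{2.6 Filtrations} (\cite{we}, \cite{ta}). Let $\fd^0$ be a subalgebra containing no ideal ${\ne}\,0$ of $\fd$, and let $\fd^{-1}\supseteq\fd^0$ be a $\fd^0$-submodule which generates $\fd$. Put
$$\fd^{-i-1}=\fd^{-i}+[\fd^{-1},\fd^{-i}]\quad(i\ge1),\qquad
\fd^{i+1}=\{a\in\fd^i\mid[a,\fd^{-1}]\subseteq\fd^i\}\quad(i\ge0).$$
Then $[\fd^i,\fd^j]\subseteq\fd^{i+j}$, and the spaces $\fg_i=\fd^i/\fd^{i+1}$ form a graded Lie algebra $\fg$ with $\dim\fg=\dim\fd$. The negative part $\fg_-$ is generated by $\fg_{-1}$. For $i\ge0$, the bracket embeds $\fg_i$ into ${\rm Hom}(\fg_{-1},\fg_{i-1})$.

\head{2.7 Lemma.} {\it If $\dim\fg_{-1}\ge2$ and $\fg_0$ acts on $\fg_{-1}$ by scalars, then $\fg_1=0$ and $\dim\fd^0\le1$.}

\pf Let $0\ne z\in\fg_1$. Then $\fg_0=\RR h$, where $h$ acts as $-2$ on $\fg_{-1}$ and hence as $2$ on $\fg_1$. Choose $x,y\in\fg_{-1}$ with $[z,x]=h$, $[z,y]=0$, $y\ne0$. Now $z,h,x$ span $\fsl_2\RR$, and $y$ is a highest weight vector of weight $-2$ in a finite-dimensional module. This is impossible. \qed

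\head{2.8 The classical hexagon.} The points of the real split Cayley hexagon $\cC$ form a quadric of signature $(3,4)$, and its lines are certain lines of this quadric. The split real group of type ${\rm G}_2$ acts on $\cC$; a vertex stabilizer acts on its panel projectively with solvable kernel. We use the following standard facts.

(a) A maximal unipotent subgroup fixes a flag and is sharply transitive on the opposite flags. The vertices of one of these have the two simple root groups as stabilizers. The Lie algebra is $6$-dimensional and has Serre's presentation
$$(\ad Y)^2X=(\ad X)^4Y=0.\leqno(*)$$

(b) The stabilizer of a non-isotropic vector $a$ is ${\rm SL}_3\RR$ or ${\rm SU}_3(\CC,1)$, acting on $a^\perp=\RR^3\oplus\RR^{3*}$ or $a^\perp=\CC^3$. It is transitive on the points outside $a^\perp$, which form a space $\mathbb S_2\times\RR^3$ or $\mathbb S_3\times\RR^2$. The stabilizer of such a point is ${\rm SL}_2\RR$, hence it is transitive on the panel.

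(c) The projectivities of a panel onto itself lie in ${\rm PGL}_2\RR$ (\cite{vm} Chap.\ 8).

\sect{3. No open orbit of flags}

\head{3.1 Proposition.} {\it If $\Delta$ has no open orbit in $F$, then $\dim\Delta\le6$.}

\pf (a) By 2.4 there is an open set $U\ne\emptyset$ of flags $c=(p,L)$ on which the dimensions of $\fd_c,\fd_p,\fd_L$ are constant. The codimension of $\fd_c$ in $\fd_p$ and in $\fd_L$ is at most $1$. If both codimensions are $1$, each arc of a panel inside $U$ lies in one orbit, and 2.1 gives an open orbit. If both are $0$, then $\fd_c$ is constant along such arcs and hence on an open set. Stiffness yields $\fd_c=0$ and $\dim\Delta\le6$.

Up to duality, we may therefore fix $p$ and an arc $I\subseteq D_1(p)$ such that $\fh=\fd_p$ has codimension $1$ in $\fd_L$ for all $L\in I$. Shrinking $I$, write $\fd_L=\fh+\RR Y_L$ with $Y_L$ continuous in $L$. The orbit of $p$ under $\exp\RR Y_L$ contains an arc of $L$. So distinct lines have distinct algebras $\fd_L$.

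(b) Fix $L_1\in I$, and put $g_i=\exp t_iY_{L_i}$ for small $t_i\ne0$ and $L_1\ne L_2\ne L_3$ in $I$. The chain
$$(L_1,\ g_1p,\ g_1L_2,\ g_1g_2p,\ g_1g_2L_3,\ g_1g_2g_3p)$$
is proper. Its end therefore determines the five parameters $t_1,L_2,t_2,L_3,t_3$. Consequently $p$ has an open orbit under the subgroup generated by the $\fd_L$, and these algebras generate $\fd$. An ideal inside $\fh$ fixes an open set of points and all lines meeting it; by Stiffness it is $0$.

(c) Apply 2.6 to $\fd^0=\fh$ and $\fd^{-1}=\sum_{L\in I}\fd_L$. The eigenvalue of an element of $\fh$ on $\fd_L/\fh$ is continuous in $L$ and has finitely many values, so it is constant. Now 2.7 gives $\dim\fh\le1$ and $\dim\Delta\le5+1$. \qed

\sect{4. An open orbit of flags}

Let $c=(p,L)$ have an open orbit, and put $\fb=\fd_c$, $\fp=\fd_p$, $\fq=\fd_L$. Then $\fb$ has codimension $6$ in $\fd$, and $\fp=\fb\oplus\RR X$, $\fq=\fb\oplus\RR Y$.

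\head{4.1 Products.} For small $t_i\ne0$, the partial products of $e^{t_1X}e^{t_2Y}e^{t_3X}\cdots$ carry $c$ along a gallery. Hence {\it no such product with $1$ to $11$ factors is trivial, and
$$\Phi(t)=e^{t_1X}e^{t_2Y}e^{t_3X}e^{t_4Y}e^{t_5X}e^{t_6Y}c$$
is injective\/}. In particular, $c$ has an open orbit under the subgroup generated by $X$ and $Y$, and $\fp+\fq$ generates $\fd$. By Stiffness, $\fb$ contains no ideal ${\ne}\,0$.

Apply 2.6 to $\fd^0=\fb$ and $\fd^{-1}=\fp+\fq$. Then $\dim\fg_-=6$, the images $x,y$ of $X,Y$ form a basis of $\fg_{-1}$, and $\fg_0$ is diagonal in this basis.

\head{4.2 Lemma.} (a) {\it Neither $x$ nor $y$ generates a commutative ideal of $\fg_-$.}

(b) {\it If $X,Y$ generate a nilpotent algebra, its class is at least $5$.}

\pf (a) Suppose that $y$ does. The ideal has the basis $(\ad x)^iy$, $0\le i\le4$, and $\gamma(a)=e^{a\ad x}y$ is a rational normal quartic. The analogue of $\Phi$ in $\exp\fg_-$ is
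$$\Phi_0(t)=\exp\bigl(t_2\gamma(a_1)+t_4\gamma(a_2)+t_6\gamma(a_3)\bigr)\,e^{a_3x},$$
where $(a_1,a_2,a_3)=(t_1,\,t_1{+}t_3,\,t_1{+}t_3{+}t_5)$. Let the $a_i$ be distinct and non-zero, and let $t_2t_4t_6\ne0$. Then $t$ is a regular point of $\Phi_0$, because $\gamma(a_1)$, $\gamma'(a_1)$, $\gamma(a_2)$, $\gamma'(a_2)$, $\gamma(a_3)$ are independent. Interchanging $(a_1,t_2)$ and $(a_2,t_4)$ gives a second regular point with the same image. Both points have non-zero coordinates and can be taken close to $0$.

Identify $\fg$ with $\fd$ as a filtered vector space so that $x=X$, $y=Y$. Let $\delta_\varepsilon$ multiply $\fg_i$ by $\varepsilon^{-i}$. The bracket $\delta_\varepsilon^{-1}[\delta_\varepsilon\,\cdot\,,\delta_\varepsilon\,\cdot\,]$ is polynomial in $\varepsilon$, has $\fb$ as a subalgebra, and equals the bracket of $\fg$ at $\varepsilon=0$. Use $\fg_-$ as a chart of the local coset space modulo $\exp\fb$. By the Campbell--Hausdorff formula, the maps $\Phi_\varepsilon$ belonging to these brackets converge to $\Phi_0$ in the $C^1$-sense near $0$. The coincidence at two regular points persists for small $\varepsilon>0$. So $\Phi(\varepsilon t)=\Phi(\varepsilon t')$ for some $t\ne t'$ with non-zero coordinates, contrary to 4.1.

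(b) Let $\vartheta^2+\vartheta=1$, and put
$$(a_i)=(\vartheta,1,0,-1,-\vartheta),\qquad(b_i)=(1,\ \vartheta{-}1,\ -2\vartheta,\ \vartheta{-}1,\ 1).$$
Consider $W=\prod_{i=1}^5e^{a_iX}e^{b_iY}e^{-a_iX}$ in the free nilpotent Lie group of class $4$. This is an alternating product of $11$ non-trivial factors. The automorphism $X\mapsto-X$, $Y\mapsto-Y$ inverts $W$, so $\log W$ has no terms of even degree. The terms of degree $1$ and $3$ are
$$\sum b_i\,Y,\qquad\tfrac12\sum b_ia_i^2\,[X,[X,Y]],\qquad
\tfrac12\sum_{i<j}b_ib_j(a_j-a_i)\,[Y,[X,Y]].$$
The first sum is $0$, and the other two equal $2(\vartheta^2+\vartheta-1)=0$. Thus $W=1$ in each group of class ${\le}\,4$. For small multiples of $X,Y$ this contradicts 4.1. \qed

\head{4.3 Proposition.} {\it If $\dim\Delta\ge8$, then up to duality one of the following holds.

{\rm(I)} $X$ and $Y$ can be chosen so that they satisfy $(*)$.

{\rm(II)} $\fp\cong\fsl_2\RR$, the algebra $\fq$ is solvable, and $(\fd,\fp,\fq)$ belongs to one of at most two isomorphism types.}

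\pf (a) Let $\dim\fg_0=2$. Some $E\in\fb$ acts on $\fg_{-1}$ as $-1$ and hence on $\fg_i$ as $i$. The eigenspaces of $\ad E$ identify $\fd$ with $\fg$. As $E\in\fp\cap\fq$, we may take $X=x$, $Y=y$. The algebra $\fg_-$ is bigraded by $\fg_0$. By 4.2(b), its homogeneous components have dimensions $2,1,1,1,1$.

The elements $[X,[X,Y]]$ and $[Y,[X,Y]]$ have different bidegrees. So one of them vanishes, say the second. Then $[Y,[X,[X,Y]]]=0$, and $(\ad X)^3Y$ spans the fourth component. In the same way, one of $(\ad X)^4Y$ and $[Y,(\ad X)^3Y]$ vanishes. If the latter did, $Y$ would generate a commutative ideal, contrary to 4.2(a). Hence (I) holds.

(b) From now on $\fg_0=\RR h$. Since $\dim\fb\ge2$, we have $\fg_1\ne0$. Write $[h,x]=\alpha x$ and $[h,y]=\beta y$. By 2.7, $\alpha\ne\beta$. Hence $\fg_1\subseteq{\rm Hom}(\fg_{-1},\fg_0)$ contains, up to duality, an eigenvector $z$ with $[z,x]=h$ and $[z,y]=0$. If $\alpha=0$, then $h=[z,x]$ commutes with $x$, and $\ad h$ is nilpotent by Jacobson's lemma, although $\beta\ne0$. So we may normalize $\alpha=-2$. Then $z,h,x$ span $\fsl_2\RR$, and $y$ generates the irreducible module $V_m$ of highest weight $m=\beta$.

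(c) {\it $m=1$ or $m=3$.} The subalgebra $\fn$ generated by $V_m$ is an $\fsl_2$-module, and $\fg_-=\RR x\oplus\fn$. It is nilpotent of dimension $5$, and $\fn/[\fn,\fn]\cong V_m$. By 4.2(a) it is not commutative, so $1\le m\le3$. As $\Lambda^2V_2\cong V_2$, the case $m=2$ would give $\dim\fn\ge6$. The lower central factors of $\fn$ are $V_3,V_0$ or $V_1,V_0,V_1$.

(d) {\it $\fg_1=\RR z$ and $\fg_2=0$.} If $\dim\fg_1=2$, then (b) and (c) apply also with $x$ and $y$ interchanged and $h$ replaced by $-2h/m$. This gives $4/m\in\{1,3\}$, which is false.

If $\fg_2\ne0$, it contains an eigenvector $u$ of one of two kinds. Either $[u,x]=z$, and $u$ has weight $4$; then $(\ad x)^4u=0$, which is impossible for this weight. Or $[u,x]=0$ and $[u,y]=z$. Then $u$ is a lowest weight vector of weight $2-m$, so $m=3$. Now $\fn$ has no weight $4$, and
$$0=[u,[y,[x,y]]]=[z,[x,y]]+[y,[x,z]]=6y,$$
a contradiction.

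(e) Thus $\dim\fd=8$. Lift $h$ to $H\in\fb$. Eigenvectors $Z,X\in\fp$ of $\ad H$, for the eigenvalues $2,-2$, show that $\fp\cong\fsl_2\RR$. Choose $Y\in\fq$ of weight $m$. The weights of $\fq$ are $0,2,m$, so $[Z,Y]=0$ and $\fq$ is solvable. The $\fp$-module $\fd$ has the same weights as $\fg$. For $m=3$, the weights $4$ and $-5$ do not occur, and $(*)$ follows.

(f) Let $m=1$. Then $\fd\cong\fp\oplus V_1\oplus V_1\oplus V_0$. Let $V$ be the submodule generated by $Y$, with an invariant symplectic form $\omega$. Recall that $\fp+V$ generates $\fd$. Therefore $[v,w]=\omega(v,w)C$ for $v,w\in V$, where $C$ spans $V_0$, and the elements $v'=[C,v]$ form a second summand $V_1$. By Schur's lemma, $[C,v']=\kappa v+\lambda v'$. The trace of $\ad C$ vanishes, so $\lambda=0$.

Identify $S^2V$ with $\fp$ by $(v{\cdot}w)u=\omega(v,u)w+\omega(w,u)v$. By equivariance,
$$[v,w']=a\,\omega(v,w)C+b\;v{\cdot}w.$$
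Applying $\ad C$ to $[v,w]$ and to $[v,w']$ gives $a=0$ and $[v',w']=-\kappa[v,w]$. The Jacobi identity for $u,v,w'$ gives $\kappa=3b$. So $\kappa$ determines all brackets, and rescaling $\omega$ multiplies $\kappa$ by an arbitrary positive number. If $\kappa=0$, then $(\ad X)^2Y=(\ad Y)^4X=0$, the dual of (I). The two signs of $\kappa\ne0$ give (II). \qed

\head{4.4 Extension.} {\it Let $\cH_0$ and $\cH$ be flat hexagons. Let $A$ be an open dense set of vertices of $\cH_0$ such that each $w\in A$ has at most one neighbour outside $A$. Let $\varphi\colon A\to\cH$ be a local homeomorphism which preserves types and incidence and is injective on $D_1(w)\cap A$ for each $w\in A$. Then $\varphi$ extends to an isomorphism $\cH_0\to\cH$.}

\pf Call $v'$ a {\it partner\/} of $v$ if $(v,v')$ lies in the closure of the graph of $\varphi$. Each vertex has a partner, and $\varphi w$ is the only partner of $w\in A$.

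(a) {\it Let $v'$ be a partner of $v$, and let $w'$ be the only partner of $w$. If a $j$-chain joins $v$ and $w$, then a $j$-chain joins $v'$ and $w'$.} Choose $v_n\to v$ in $A$ with $\varphi v_n\to v'$. By 2.1 there are chains starting at $v_n$ which converge to the given one. Chains inside $A$ are dense, so after a small perturbation these chains lie in $A$. Their images have a convergent subsequence.

(b) {\it If $D_4(v)$ meets $A$, then $v$ has only one partner.} Let $v'\ne v''$ be partners. By (a), $\varphi$ embeds some $4$-cell of $D_4(v)$ into the set of vertices at distance ${\le}\,4$ from both. As $D_2(v')$ is a surface, the image contains an open subset of the $4$-manifold $D_4(v')$. By 2.2 this subset contains a vertex opposite $v''$, a contradiction.

(c) Let $v$ be arbitrary, with a partner $v'$. By 2.2 there is some $w\in A$ opposite $v$ such that $\varphi w$ is opposite $v'$. The perspectivity maps two distinct elements of $D_1(w)\cap A$ to neighbours $s,t$ of $v$. By (b), these have unique partners $s',t'$. By (a), $s'$ and $t'$ correspond to distinct neighbours of $\varphi w$ under the perspectivity $D_1(\varphi w)\to D_1(v')$. Hence $s'\ne t'$. Each partner of $v$ is adjacent to both, so $v'$ is unique.

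(d) Thus $\varphi$ has a continuous extension, and this preserves incidence by (a). On the panel of $w\in A$ it is a continuous map of circles which is injective off one point, so it is bijective. The perspectivities in (c) show that it is bijective on every panel. Hence it is surjective and maps proper chains to proper chains. As the diameter is $6$ and the girth is $12$, it is injective. \qed

\head{4.5 Theorem.} {\it If $\dim\Delta\ge8$, then $\cH$ is isomorphic to $\cC$ or to its dual.}

\pf By 3.1, Proposition 4.3 applies. Up to duality we construct an open dense set $A$ in $\cC$ and a map $\varphi$ as in 4.4.

In case (I), the algebra $\fu$ generated by $X,Y$ is a quotient of the algebra in 2.8(a). By 4.1 it has dimension $6$, and $\fu\cap\fb=0$. So the unipotent group of 2.8(a) acts on $\cH$. Let $A$ consist of the vertices of its open flag orbit in $\cC$, and let $(p_0,L_0)$ be the flag named there. Define $\varphi(gp_0)=gp$ and $\varphi(gL_0)=gL$.

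Now apply 4.3 to the two groups in 2.8(b). They have no nilpotent subalgebra of dimension $6$, so they are in case (II). As their Lie algebras are not isomorphic, they represent both types. Hence, in case (II), $\Delta$ acts on $\cC$ as in 2.8(b), and some flag $(p_0,L_0)$ with $p_0\notin a^\perp$ has the stabilizer algebras $\fp,\fq$. Let $A$ consist of the points outside $a^\perp$ and the lines through them.

The orbit of $p_0$ is simply connected. So its stabilizer is connected and fixes $p$, and $\varphi(gp_0)=gp$ is well defined. The points of $L_0$ outside $a^\perp$ form a connected set, on which the group generated by $\fq$ has open orbits and is therefore transitive. So $\varphi$ maps this set onto a non-trivial arc or all of $L$. Since two points lie on at most one line, $\varphi(gL_0)=gL$ is also well defined.

In both cases $\varphi$ is an equivariant map between open orbits, and corresponding vertices have the same stabilizer algebra. Hence $\varphi$ is a local homeomorphism, and it preserves incidence. Suppose that two neighbours of $w\in A$ lie in $A$ and have the same image. Their common connected stabilizer moves $w$, so they have several common neighbours and coincide. Now 4.4 applies. \qed

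\medskip\noindent Together with 2.3 this proves (A).

\sect{5. Distorted hexagons}

\head{5.1 Construction.} Fix $K\ge1$. A {\it density\/} is a measurable function $\varrho\colon\RR^2\to[1,K]$. Let $\Tau\cong\RR^3$ be the dual of the space of affine functions on $\RR^2$. A closed polygon with winding function $\chi$ has the {\it moment\/}
$$M\in\Tau,\qquad M(f)=\int\chi f\varrho\,dx.$$
Let $\tau(x,y)$ be the moment $M(0,x,y)$ of the triangle $0,x,y$. The sum of $\tau$ over the sides of a closed polygon is its moment. For a line $\ell\subset\RR^2$, let $f_\ell$ be a signed distance from $\ell$, and put
$$\Tau_0(\ell)=0,\quad\Tau_1(\ell)=\{\xi\mid\xi(1)=\xi(f_\ell)=0\},\quad
\Tau_2(\ell)=\{\xi\mid\xi(f_\ell)=0\},\quad\Tau_3(\ell)=\Tau.$$
A {\it lift\/} of $\ell$ is a set $\{(y,\xi+\tau(x,y))\mid y\in\ell\}\subset\RR^2\times\Tau$, where $x\in\ell$. The group $\Tau$ is sharply transitive on the lifts of $\ell$. The graph $\cH(\varrho)$ has the following vertices.
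\begin{center}
\begin{tabular}{|c|l|}\hline
depth&vertices\\\hline
$6$&the {\it affine points\/} $(x,\xi)\in\RR^2\times\Tau$\\
$5$&the lifts of lines\\
$4$, $3$&the $\Tau_1(\ell)$-orbits and the $\Tau_2(\ell)$-orbits of lifts of a line $\ell$\\
$2$, $1$, $0$&the lines $\ell$, their directions, and one vertex $\infty$\\\hline
\end{tabular}
\end{center}
An affine point is adjacent to the lifts through it, one in each direction. Each vertex of depth $1,\dots,5$ is adjacent to its obvious {\it parent\/}, whose depth is smaller by $1$. The vertices of even depth are the points. Affine points and lifts form two manifolds in the natural way.

\head{5.2 Lemma.} {\it A closed pentagon without three consecutive collinear vertices has a moment $M\ne0$.}

\pf The vertices are distinct. Near an extreme point of their convex hull, $\chi$ does not vanish almost everywhere. It suffices, therefore, to find an affine $f\ne0$ with $\chi f\ge0$ almost everywhere. This property survives limits, so we may assume general position. For a simple pentagon take $f=\pm1$.

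Otherwise the sides $x_1x_2$ and $x_3x_4$, say, cross. Choose affine coordinates $(s,t)$ with the crossing as origin, $x_1=(1,0)$ and $x_4=(0,1)$. Writing $\langle\cdots\rangle$ for the winding function of a triangle, we have
$$\chi=\langle0,x_2,x_3\rangle+\langle0,x_4,x_5\rangle+\langle0,x_5,x_1\rangle.$$
The first term is positive and lies in the third quadrant. For $x_5=(u,v)$, the others have the signs of $-u$ and $-v$. If $u,v<0$, take $f=1$. If $u,v>0$, take $f=-s$.

By symmetry, only the case $u>0>v$ remains. Let $x_4x_5$ meet the positive $s$-axis in $e$. The last two terms add up to $\langle0,x_4,e\rangle+\langle e,x_5,x_1\rangle$. Here the first triangle is negative and lies in the first quadrant, and the second lies in the fourth quadrant. Take $f=-s$ if the second is negative, and $f=-t$ otherwise. \qed

\head{5.3 Proposition.} {\it $\cH(\varrho)$ has no cycle of length less than $12$.}

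\pf The vertices of depth ${\le}\,5$ form a tree. A short cycle therefore consists of affine points over $x_1,\dots,x_r$, joined in this tree by paths of lengths $2d_i$ with $\sum d_i\le5$. Each path stays within one direction, and consecutive directions differ. So $r\ge2$ and $d_i\le4$. The points $x_i,x_{i+1}$ lie on a line $\ell_i$, and they are distinct if $d_i=1$. The moment of the polygon $x_1,\dots,x_r$ is $M=\sum\eta_i$ with $\eta_i\in\Tau_{d_i-1}(\ell_i)$, and $\eta_i\ne0$ if $d_i>1$.

If $r=2$, then $x_1=x_2$, $M=0$, and, say, $d_1=2\le d_2\le3$. But $\Tau_1(\ell_1)\cap\Tau_2(\ell_2)=0$.

If $r=3$, some $d_i$ equals $1$, and the triangle is non-degenerate. Then $M(1)$ and all $M(f_{\ell_i})$ are non-zero. This excludes the case that all $d_i\le2$, as well as the case $(3,1,1)$.

If $r=4$, we may assume $M\in\Tau_1(\ell_1)$. Then $M(1)=0$, so the polygon is neither a triangle nor simple. It consists of two triangles of opposite orientation, lying in vertical angles at a crossing. The parallel $m$ to $\ell_1$ through the crossing separates them, so $M(f_m)\ne0$. This contradicts $M\in\Tau_1(\ell_1)$.

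If $r=5$, then $M=0$, contrary to 5.2. \qed

\head{5.4 Lemma.} {\it Suppose that the points and the lines of $\cH(\varrho)$ carry compact Hausdorff topologies such that incidence is closed and all panels are circles. Then $\cH(\varrho)$ is a flat hexagon.}

\pf All vertices have distance ${\le}\,6$ from $\infty$. We show that this property passes from a vertex $y$ to any neighbour $y'$. Only vertices $x$ with $d(x,y)=6$ matter. Each neighbour of $x$ has distance $4$ from exactly one neighbour of $y$. The resulting map $D_1(x)\to D_1(y)$ is injective by 5.3, and it has a closed graph. A continuous injection between circles is onto, so $d(x,y')\le5$. \qed

\head{5.5 Proposition.} {\it If $\varrho-1$ has bounded support, then $\cH(\varrho)$ is a flat hexagon, and the affine points and the lifts keep their natural topologies.}

\pf (a) Let first $\varrho=1$. Write $[x,y]=\det(x,y)$. For an affine point $(x,\xi)$ put
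$$b=2\xi(1),\qquad u=6\xi({\rm id})-bx\in\RR^2,\qquad q=b^2+[x,u].$$
This identifies the affine points with the part $e=1$ of the quadric $Q\colon eq=b^2+[x,u]$ in $\RR^7=\{(e,x,b,u,q)\}$. The lift of direction $v$ is a straight line with direction vector
$$(0,\ v,\ \beta,\ \beta x-bv,\ b\beta+[v,u]),\qquad\beta=[x,v].$$
Each $\eta\in\Tau$ acts linearly. On the hyperplane $e=0$ it adds $-2\eta(1)x$ to $u$ and $4\eta(1)b+6[x,\eta({\rm id})]$ to $q$.

A vector on $Q$ with $e=0\ne x$ determines the oriented line $\ell=\{z\mid[z,x]=b\}$. The group $\Tau$ is transitive on the rays belonging to $\ell$, with stabilizer $\Tau_1(\ell)$, and $\Tau_2(\ell)$ moves them in the direction $(0,0,0,x,b)$. Identify the latter point with the vertex $\ell$, and $(0,0,0,0,1)$ with $\infty$. Then $Q$ becomes the point set of $\cH(1)$.

The lines of $\cH(1)$ are exactly the lines of $Q$ whose spanning vectors satisfy
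\begin{gather*}
eb'-e'b=[x,x'],\qquad eu'-e'u=b'x-bx',\qquad eq'-e'q=[x',u]-[x,u'],\\
qx'-q'x=b'u-bu',\qquad qb'-q'b=[u',u].
\end{gather*}
Necessity is checked by substitution. Conversely, a solution on which $e\not\equiv0$ is a lift by the first three equations. If $e\equiv0\not\equiv x$, it has depth $3$ by the first, third and fourth. If $e\equiv0\equiv x$, it has depth $1$ by the last. So these lines form a compact set.

(b) We cut $Q$ along $e=0$ and glue it differently. Let $\hat Q$ be the compact space of rays on $Q$ with $e\ge0$. Let $B\supset B_0$ be its subsets $e=0$ and $e=0=x$. Note that $\Tau$ fixes $B_0$ pointwise. The function $\delta=\tau_\varrho-\tau_1$ is bounded, and it is additive along lines. Let $\sigma(\ell)$ be the limit of $\delta(y,y')$ as $y$ and $y'$ tend to the negative and the positive end of the oriented line $\ell$. Up to sign, this is the $(\varrho{-}1)$-moment of the strip between $\ell$ and its parallel through $0$. So $\sigma$ is bounded, continuous, and odd under reversal.

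For $R\in B\smallsetminus B_0$ over $\ell$, let $\iota R$ be the translate of $-R$ by $-\sigma(\ell)$. On $B_0$ put $\iota R=-R$. Then $\iota$ is a continuous involution of $B$ which commutes with $\Tau$, and $P=\hat Q/\iota$ is compact and metrizable.

A $\varrho$-lift arises from a semicircle $C\subset\hat Q$, the closure of a $1$-lift, by translating its point over $y$ by $\delta(y_0,y)$. Its two ends correspond under $\iota$. We identify their common image with the parent of the lift. Then $P$ is the point set of $\cH(\varrho)$, and each line is a circle in $P$. The lines of depth $3$ are the images of the semicircles in $B$ which cover a line of $\cH(1)$ and meet $B_0$ just in their ends. The lines of depth $1$ are unchanged.

(c) {\it The set of lines is closed in the Hausdorff metric.} For lines of depth $1$ and $3$ this follows from (a). Let lifts arise from semicircles $C_n$ by translations $\delta_n\colon C_n\to\Tau$, and let $C_n\to C$. Then $C$ covers a line of $\cH(1)$. If this line is a lift, the $\varrho$-lifts subconverge to a $\varrho$-lift. If $C\subset B_0$, they converge to the image of $C$, since the $\delta_n$ are uniformly bounded.

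In the remaining case, $C$ covers a line of depth $3$. Fix $R\in C\smallsetminus B_0$ and affine points $R_n\in C_n$ over $y_n$ with $R_n\to R$. We may assume $\delta_n(R_n)\to\eta$. Let affine points $R_n'\in C_n$ over $y_n'$ converge to $R'\notin B_0$. Then $\delta_n(R_n')-\delta_n(R_n)=\delta(y_n,y_n')$.

If $R$ and $R'$ define the same orientation, the angle of the triangle $0,y_n,y_n'$ at $0$ tends to $0$, and $\delta(y_n,y_n')\to0$. If they define opposite orientations, the first equation in (a) shows that the lines $y_ny_n'$ converge to the line $\ell'$ of $R'$. So $\delta(y_n,y_n')\to\sigma(\ell')$. Accordingly, the translate of $R_n'$ converges in $P$ to the $\eta$-translate of $R'$ or of $-R'$. The limit is thus the line of depth $3$ through the $\eta$-translate of $R$.

(d) Give the lines the Hausdorff metric. They form a compact space, and incidence is closed. The panels of $\infty$ and of affine points are parametrized by the circle of directions. Any other pencil is compact and consists of one line and one orbit of $\Tau_1(\ell)\cong\RR$ or of $\Tau/\Tau_2(\ell)\cong\RR$. This orbit is locally compact, hence homeomorphic to $\RR$, and the pencil is a circle. Now 5.4 applies. \qed

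\sect{6. Seven-dimensional groups}

The densities with a large group are far from $1$ at infinity. We reach them by a limit argument.

Call a vertex {\it $n$-near\/} if it is an affine point over the open disk of radius $n$ about $0$, a lift of a line meeting this disk, or an ancestor of such a lift. Densities which agree on the disk have the same graph of $n$-near vertices. Each finite set of vertices is $n$-near for large $n$.

Call $\varrho$ {\it good\/} if $\cH(\varrho)$ is a generalized hexagon with the following property.
\begin{quote}
(C) Let $5$-chains from a vertex $u$ to $w_j$ be given, where $w_j\to w$ are affine points or lifts. For each ultrafilter on $\mathbb N$ there is a $5$-chain from $u$ to $w$ whose $k$-th vertex is the affine point $o$ exactly if the $k$-th vertices of the given chains converge to $o$ in $\RR^2\times\Tau$.
\end{quote}
The densities in 5.5 are good, by compactness.

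Fix a density $\varrho$ and an ultrafilter on some index set; ``most $i$'' refers to this ultrafilter. Let $\varrho_i$ be good densities such that, on each disk, $\varrho_i=\varrho$ for most $i$. The ultraproduct $\cH^*$ of the $\cH(\varrho_i)$ is a generalized hexagon. A point of $\cH^*$ is {\it bounded\/} if it is a family of affine points which converges in $\RR^2\times\Tau$. The {\it level\/} of a vertex is its distance from the set of bounded points. The levels of adjacent vertices differ by $1$. A line of level $1$ converges to a lift in $\cH(\varrho)$.

\head{6.1 Lemma.} {\it There is an incidence-preserving map $\lambda\colon\cH^*\to\cH(\varrho)$ which is the limit on levels $0$ and $1$, and which maps level $k$ to depth $6-k$.}

\pf For $v$ of level $k\ge2$ we want to define $\lambda v$ as the parent of $\lambda u$, where $u$ is any neighbour of level $k-1$. We show by induction that the choice of $u$ is immaterial. For $k=6$ this is trivial.

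(a) {\it Level $2$.} Let $v$ lie on lines $\Lambda,\Lambda'$ of level $1$. If $v_i$ has depth $4$ for most $i$, then $\Lambda_i,\Lambda_i'$ differ by an element of $\Tau_1(\ell_i)$, and the same holds in the limit.

Otherwise $v_i$ is an affine point over $y_i$, and $|y_i|\to\infty$. Take bounded points of $\Lambda,\Lambda'$ over $x_i,x_i'$. The triangle $x_i,y_i,x_i'$ has a bounded moment $M_i$. Its centre of mass has distance at least $|y_i|/(3K)-O(1)$ from $0$. So its mass tends to $0$, and so does the distance of $x_i'$ from the line $x_iy_i$. Hence $\lambda\Lambda$ and $\lambda\Lambda'$ lie over the same line $\ell$, and they differ by $\lim M_i\in\Tau_1(\ell)$.

(b) {\it Test vertices.} Let $\lambda$ be defined up to level $k\in\{2,3,4\}$. Let $u$ have level $k$, put $a=\lambda u$, and let $\ell$ be the line under $a$. We define an open set of {\it test vertices\/} $w$ in $\cH(\varrho)$. For each of them there is a proper $5$-chain from $a$ to $w$ whose $k$-th vertex is an affine point $o(w)$, and $o(w)$ is locally bounded in $w$.

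For $k=4$, take the lifts $w$ of lines not parallel to $\ell$. Here $o(w)$ is the point of $w$ over $\ell$. The test set is connected.

For $k=3$, take the affine points $w$ over points $x\notin\ell$. The point over $y\in\ell$ collinear with $w$ lies on a lift of $\ell$. Up to a constant, the $\Tau_2(\ell)$-orbit of this lift is measured by $M(x,y,y_0)(f_\ell)$. This function of $y$ is monotone, with difference quotients locally uniformly bounded away from $0$. So exactly one $y$ yields the orbit $a$, and $y$ is locally bounded. The test set has two components, one on each side of $\ell$.

For $k=2$, let $w$ be a lift of a line $m$ which meets $\ell$ in one point $z$. Over $z$, the lift $w$ differs from a lift in $a$ by some $\zeta\in\Tau$. Put $\mu=\zeta(1)$ and $\nu=\zeta(f_\ell)$. Take those $w$ with $\nu\ne0$; they form two components. If $\mu=0$, then $\zeta\in\Tau_1(\ell)+\Tau_1(m)$, and the chain passes through a point over $z$ and the parent of $w$.

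If $\mu\ne0$, we need $y\in\ell$ and $y'\in m$ such that $M=M(z,y,y')$ satisfies $M(1)=\mu$ and $M(f_\ell)=\nu$. Each $y'\ne z$ determines $y$ continuously by the first equation, and $M(f_\ell)/\mu$ lies between $f_\ell(y')/(3K)$ and $f_\ell(y')$. So a solution exists, with $|f_\ell(y')|\ge|\nu/\mu|$. It satisfies $|y-z|\le2\mu^2/|\nu|$ and $|M(f_m)|\le|\mu|\,|y-z|$. Hence $o(w)$ is locally bounded.

(c) Let $w\in\cH^*$ have level ${\le}\,1$, and let $\lambda w$ be a test vertex. Call a $5$-chain from $u$ to $w$ {\it regular\/} if its $k$-th vertex is a bounded point. All vertices of a regular chain have level ${\le}\,k$. By 5.3, $\lambda$ maps it onto the chain in (b). So it is proper, and its $k$-th vertex converges to $o(\lambda w)$.

{\it We claim that each such $w$ has a regular chain.} Descend from $u$ to a bounded point, and continue by $5-k$ steps through bounded points and lines. In this way we reach a vertex $w^0$ with a regular chain, and $\lambda w^0$ can be placed in any prescribed component of the test set. For $k=2$, use a triangle of the appropriate orientation. So for most $i$ there are paths $w_i(s)$, $0\le s\le1$, from $w_i^0$ to $w_i$ inside one compact set $Z$ of test vertices.

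Choose an open ball $N\subset\RR^2\times\Tau$ containing the closure of $o(Z)$. Consider the condition that some $5$-chain from $u_i$ to $w_i(s)$ has its $k$-th vertex in $\overline N$. By (C) it is closed in $s$, and for most $i$ it holds at $s=0$. Let $[0,s_i]$ be the largest interval on which it holds. The chains at $s_i$ form a regular chain in $\cH^*$. So for most $i$ the chain at $s_i$ is proper, hence unique, and its $k$-th vertex lies in $N$. By (C) the condition then holds near $s_i$. Therefore $s_i=1$, which proves the claim.

(d) {\it Level $k+1$.} Let $v$ have level $k+1$ and neighbours $u,u'$ of level $k$. Suppose that $\lambda u$ and $\lambda u'$ have different parents. Descend from $u'$ to a line $\Lambda'$ of level $1$, and let $\lambda\Lambda'$ lie over $\ell'$. We find $w$ as in (c), joined to $u'$ by a $3$-chain.

For $k=4$, the line $\ell'$ is not parallel to $\ell$, and $w=\Lambda'$ will do. For $k=3$ we have $\ell'\ne\ell$; take a bounded point of $\Lambda'$ whose limit is not over $\ell$. For $k=2$, take a suitable line through a bounded point of $\Lambda'$. If $\ell'=\ell$, each transversal has $\nu\ne0$. If $\ell'\ne\ell$, use a point whose limit is not over $\ell$; by the case $k=3$ of (b), only one transversal through it has $\nu=0$.

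Now $(u,v,u',\dots,w)$ is a $5$-chain. It coincides with the regular chain from $u$ to $w$, because the latter is proper. Hence $v$ has level $k-1$, a contradiction. \qed

\head{6.2 Theorem.} {\it $\cH(\varrho)$ is a flat hexagon for each density $\varrho$.}

\pf (a) Apply 6.1 to the truncations $\varrho_n$, equal to $\varrho$ on the disk of radius $n$ and to $1$ elsewhere. A vertex $v\in\cH(\varrho)$ of depth $j$ defines a constant family of level $6-j$, and $\lambda v=v$. Hence $\lambda$ transfers chains from $\cH^*$, and $\cH(\varrho)$ has diameter at most $6$. By 5.3 it is a generalized hexagon.

Given chains as in (C), choose $n_j\to\infty$ such that the $j$-th chain is $n_j$-near. Apply 6.1 to the densities $\varrho_{n_j}$. The image chain is as required, so $\varrho$ is good.

(b) Consequently, 6.1 applies to every ultrapower of $\cH(\varrho)$. It assigns a vertex $\lambda v$ to each ultrafilter $v$ of vertices.

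Let $w$ be an affine point or a lift. Its panel is a circle: the circle of directions, or the one-point compactification of the lift. On this panel $\lambda$ is the ordinary limit. Let $\pi_w\colon D_5(w)\to D_1(w)$ assign to a vertex the neighbour of $w$ closest to it. Give the vertex set the topology generated by the sets $\pi_w^{-1}(J)$, with $J$ open.

If $\lambda v\in D_5(w)$, then most $v_i$ lie in $D_5(w)$, and $\lambda$ maps the chain from $w$ to $v$ onto the chain from $w$ to $\lambda v$. So each ultrafilter $v$ converges to $\lambda v$.

Let $a\ne a'$ be vertices of the same type. A $5$-chain from $a$ which is generic for $a'$ and $\infty$ ends in a vertex $w$ of depth ${\ge}\,5$ with $\pi_wa\ne\pi_wa'$. Vertices of different types lie in disjoint sets $D_5(w)$. Hence the topology is compact and Hausdorff, and $\lambda$ is its limit. As $\lambda$ preserves incidence, the flags form a closed set. Each vertex is opposite one of depth ${\ge}\,5$, so all panels are circles. \qed

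\head{6.3 Examples.} {\it Let $K>1$, and put $\varrho(x_1,x_2)=K$ for $x_1>0$ and $\varrho(x_1,x_2)=1$ otherwise. Then $\cH(\varrho)$ is not classical, and $\dim\Sigma=7$.}

\pf (a) The density is invariant under the $4$-dimensional group of the maps
$$\alpha(x_1,x_2)=(ax_1,\ bx_1+cx_2+d),\qquad a,c>0.$$
Put $(\alpha_*\xi)(f)=\det\alpha\cdot\xi(f\circ\alpha)$. Then $\alpha_*\tau(x,y)=M(\alpha0,\alpha x,\alpha y)$. Hence the maps
$$(x,\xi)\mapsto\bigl(\alpha x,\ \alpha_*\xi+\tau(\alpha0,\alpha x)+\eta\bigr),\qquad\eta\in\Tau,$$
carry lifts to lifts and extend to automorphisms. They form a $7$-dimensional Lie group. If $g_i\to g$ in this group, then $(g_i)$ preserves levels in the ultrapower, and $\lambda(g_iv_i)=g\lambda v$. So the action is continuous, and $\dim\Sigma\ge7$.

(b) Let $p$ be an affine point over $(0,1)$, and let $p'$ be its translate by $\eta\in\Tau$. Let $\ell,\ell'$ be the zero sets of $f=x_2$ and $f'=x_2-2$; as vertices they are opposite $p$ and $p'$. Assign the parameter $s$ to the line through $(0,1)$, $(s,0)$ and $(-s,2)$. Measure the neighbours of depth $3$ of $\ell$ and $\ell'$ by the values on $f$ and $f'$. Up to additive constants, the perspectivities from $p$ to $\ell$ and to $\ell'$ are
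$$s\mapsto-\tfrac16\,\varrho(s,0)\,s\qquad{\rm and}\qquad s\mapsto\tfrac16\,\varrho(-s,0)\,s.$$
For $p'$, the numbers $\eta(f)$ and $\eta(f')$ have to be added. Choose $\eta(f)=K$ and $\eta(f')=-1$. Then the projectivity $p\to\ell\to p'\to\ell'\to p$ fixes each large positive $s$, and it adds $6(K-K^{-1})\ne0$ to each large negative $s$. By 2.8(c), the hexagon is not classical. Now (A) gives $\dim\Sigma\le7$. \qed

\medskip\noindent This proves (B).

\sect{7. Summary}

For a Lie group $\Delta$ acting almost effectively on a compact hexagon of dimension $5$, the possibilities are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
action on flags&conclusion&references\\\hline
no open orbit&$\dim\Delta\le6$&3.1\\
open orbit, stabilizer of dimension ${\le}\,1$&$\dim\Delta\le7$&2.4\\
open orbit, stabilizer of dimension ${\ge}\,2$&$\cH$ is classical&4.5\\\hline
\end{tabular}
\end{center}
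The bound in the second row is attained by the non-classical hexagons of 6.3. {\it The critical dimension is $7$.}

\end{document}
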